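\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{as}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ud}{{\rm d}}
\newcommand{\const}{{\rm C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\shift}{\mathfrak{T}}
\newcommand{\scale}{\mathfrak{S}}

\begin{document}

\title[A short proof for the extremes of stretched exponential BRW]{A short proof of extremal point process convergence for branching random walk with stretched exponential displacements}
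\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyszewski and Gantert showed that the extremes of a branching random walk with stretched exponential displacements converge to a Cox cluster process. We give a short proof, valid under the same assumptions, which treats all tail exponents $r\in(0,1)$ at once. Given the tree and the small displacements, the big jumps are independent. We approximate their conditional intensity by an additive martingale whose parameter tends to zero, and which therefore converges to the Kesten--Stigum limit. We also correct two formulas in the original statement.\smallskip

\noindent \textbf{Keywords.} branching random walk, point processes, stretched exponential distribution, additive martingale

\noindent \textbf{AMS subject classification:} 60J80, 60G70, 60F10.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The extremes of a branching random walk (BRW) are produced by one of two classical mechanisms. If the displacements have exponential moments, a particle reaches the front through many moderate steps, see~\cite{Aidekon,Madaule}. If their tails are regularly varying, it gets there in a single jump, see~\cite{Durrett,BHR}, and~\cite{BDGP} for log-slowly varying tails. For stretched exponential displacements both mechanisms can act together.\medskip

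The process starts from one particle at the origin. In each generation every particle is replaced by a random number of children, with mean $m>1$, and each child is displaced from its parent by an independent copy of a random variable $X$. We write $\Lambda_n$ for the point process of the positions in generation $n$ and $M_n$ for its rightmost point. The monograph~\cite{Shi} gives the background. Our concern is the case
\[
\P[X>x]\sim a e^{-R(x)},
\]
where $R$ is regularly varying with index $r\in(0,1)$.

The first order of $M_n$ was found by Gantert~\cite{Gantert}. For $R(x)=\lambda x^r$, Dyszewski, Gantert and H\"ofelsauer~\cite{DGH} obtained the second order and, when $r\le 2/3$, a limit law. Dyszewski and Gantert~\cite[Theorem 3.1]{DG} then proved for every $r\in(0,1)$ that $\Lambda_n$, suitably centred and scaled, converges to a Cox cluster process. Theirs is the only proof that we know of. It treats $r\le 2/3$ and $r>2/3$ separately and has two hard steps. One is a precise large deviation theorem in the spirit of Nagaev~\cite{Nagaev}. The other shows that extremal particles with different big jumps have almost disjoint ancestral lines, and for $r>2/3$ it proceeds by induction over a hierarchy of time scales.\medskip

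The proof given here never compares two ancestral lines. We first run a BRW $U$ with truncated displacements and then insert the big jumps. Given $U$, these are exactly independent, so only their conditional intensity has to be found. In the relevant range the tail of $X$ is close to an exponential function with a small rate $s_n$. Hence the chance that a child of a particle $u$ jumps to the front is proportional to $e^{s_nU(u)}$, and the intensity is a multiple of the additive martingale of $U$ with parameter $s_n$. Since $s_n\to0$, this martingale has the same limit as the normalised population size. The random walk estimate that we need comes from one Chernoff bound. No central limit theorem is involved, and the value $r=2/3$ plays no role.

Several ingredients are borrowed. The truncation at a fixed fraction of the size of the big jump is used in~\cite{DGH,DG}. The cumulant approximation and the choice of the tilt $s_n$ are those of~\cite{DG}, in the tradition of Cram\'er and Nagaev. Sorting big jumps by their age goes back to Durrett~\cite{Durrett}. The additive martingale is that of Biggins~\cite{Biggins77}, and we bound its increments by combining the offspring truncation of Kesten and Stigum~\cite{KS} with the moment method of~\cite{Biggins92}. A late big jump together with an additive martingale, at a fixed parameter, also governs the extremes in the different regime studied by Barral, Hu and Madaule~\cite{BHM} and by Chen and Hou~\cite{CH}. Our contribution is to condition on the small displacements and to use the martingale with a vanishing parameter in place of the multiscale decoupling. No result of~\cite{DGH,DG,Nagaev} is assumed.\medskip

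Section~\ref{sec:prel} sets up the model and Section~\ref{sec:main} states the theorem. In Section~\ref{sec:trimming} we reduce $\Lambda_n$ to a process indexed by the big jumps. Section~\ref{sec:dec} deals with the additive martingale and Section~\ref{sec:lim} completes the argument. The random walk estimate is proved in Section~\ref{sec:LD} and the cumulant approximation in the appendix.

We write $f\sim g$ if $f/g\to1$, and $\|\cdot\|_q$ for the $L^q$ norm. The letter $\const$ stands for positive constants that do not depend on $n$ and may differ between occurrences. All estimates are meant for sufficiently large $n$.

\section{Preliminaries}\label{sec:prel}

Let $\T$ be a Galton--Watson tree with root $\emptyset$, let $\T_n$ be its $n$th generation and put $Z_n=\#\T_n$. For $v\in\T$ we denote by $|v|$ its generation, by $v^-$ its parent and by $Z_n(v)$ the number of $w\in\T_n$ with $w\ge v$. Here $w\geq v$ means that $w$ is $v$ or descends from $v$. Sums over particles always run over $\T$.

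\begin{as}\label{as:BP}
The reproduction law satisfies $m=\E[Z_1]>1$ and $\E[Z_1\log^+Z_1]<\infty$.
\end{as}

By the Kesten--Stigum theorem, see~\cite{KS} or~\cite[Chapter 2]{Shi}, we then have
\begin{equation}\label{eq:KS}
m^{-n}Z_n\to W\qquad\text{a.s. and in }L^1.
\end{equation}
Given i.i.d.\ copies $X_v$ of $X$, independent of $\T$, set
\[
V(w)=\sum_{\emptyset<v\le w}X_v,\qquad \Lambda_n=\sum_{|w|=n}\delta_{V(w)},\qquad M_n=\max_{|w|=n}V(w),
\]
with $M_n=-\infty$ if $Z_n=0$. As in~\cite{DG}, the operator $\shift_b$ adds $b$ to every point of a point measure and $\scale_c$ multiplies every point by $c$.

Let $\Mcal_p$ be the space of Radon point measures on $(-\infty,\infty]$ with the vague topology. Let $\Ccal_K^+$ be the set of continuous $f\colon(-\infty,\infty]\to[0,\infty)$ that vanish on some half-line $(-\infty,-L]$. Such functions are bounded and uniformly continuous on $\R$, and we set $f(-\infty)=0$. By~\cite[Proposition 3.19]{Resnick}, weak convergence $\Theta_n\Rightarrow\Theta$ in $\Mcal_p$ is equivalent to
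\[
\E\big[e^{-\int f\,\ud\Theta_n}\big]\to\E\big[e^{-\int f\,\ud\Theta}\big]\qquad\text{for all }f\in\Ccal_K^+.
\]
Besides these two facts and the basic theory of regular variation~\cite[Chapter 1]{BGT}, we use only the inequality of von Bahr and Esseen~\cite{vBE}: for independent centred random variables $\xi_i$ and $q\in[1,2]$,
\begin{equation}\label{eq:vBE}
\E\Big|\sum_i\xi_i\Big|^q\le2\sum_i\E|\xi_i|^q.
\end{equation}

\section{Main result}\label{sec:main}

Fix $r\in(0,1)$ and let $\kappa=\lfloor(2-r)/(1-r)\rfloor$.

\begin{as}\label{as:RW}
We have $\E[X]=0$, $\E[X^2]=1$, $\E[|X|^\kappa]<\infty$ and
\[
\P[X>x]=a(x)e^{-R(x)},\qquad x>x_0,
\]
where $a(x)\to a\in(0,\infty)$ as $x\to\infty$. The function $R$ is twice differentiable, $R'$ is regularly varying with index $r-1$, and $R''(x)=O(x^{r-2+\delta})$ for every $\delta>0$.
\end{as}

We may suppose that $R'>0$ on $(x_0,\infty)$. By Karamata's theorem $R$ is regularly varying with index $r$ and
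\begin{equation}\label{eq:karamata}
xR'(x)/R(x)\to r.
\end{equation}
The further monotonicity conditions listed in~\cite{DG} follow from~\eqref{eq:karamata}, so we have left them out. Define $d_n$ and $a_n$ by
\[
R(d_n)=n\log m,\qquad a_n=1/R'(d_n).
\]
These sequences are regularly varying with indices $1/r$ and $1/r-1$. Moreover, for every $c>0$,
\begin{equation}\label{eq:scales}
d_n/a_n\sim rn\log m,\qquad \P[X>cd_n]=m^{-n(c^r+o(1))}.
\end{equation}

To define the centring, let $k_j$ be the cumulants of $X$ and put
\[
K(s)=\sum_{j=2}^{\kappa}\frac{k_j}{j!}s^j,\qquad J(s)=sK'(s)-K(s).
\]
Fix any $\sigma\in(0,1]$ such that $J>0$ on $(0,\sigma]$. This is possible since $J(s)\sim s^2/2$ as $s\to0$. Let
\begin{equation}\label{eq:Psi}
\Psi_n(z)=\min_{s\in[0,\sigma]}\big\{R(d_n+z-nK'(s))+nJ(s)\big\},\qquad z\ge0.
\end{equation}
This function is continuous and strictly increasing, and
\[
\Psi_n(0)\le R(d_n)\le\Psi_n\Big(n\max_{[0,\sigma]}|K'|\Big).
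\]
So $\Psi_n(\tau_n)=R(d_n)$ has a unique solution $\tau_n$, and $\tau_n=O(n)$. We put
\[
b_n=d_n+\tau_n,
\]
and note that $b_n\sim d_n$.

To describe the limit, let $\{\iota_k\}$ be the points of a Poisson process with intensity $\nu(\ud x)=ae^{-x}\ud x$, and let $\{T_k\}$ be i.i.d.\ with
\[
\P[T_1=l]=\frac1\upsilon\sum_{j\ge0}m^{-j}\P[Z_j=l],\quad l\ge1,\qquad \upsilon=\sum_{j\ge0}m^{-j}\P[Z_j>0].
\]
Take $\{\iota_k\}$, $\{T_k\}$ and $W$ independent and set
\begin{equation}\label{eq:Lambda}
\Lambda=\1_{\{W>0\}}\sum_kT_k\,\delta_{\iota_k+\log(\upsilon W)}.
\end{equation}
Write $\nu(g)=\int g\,\ud\nu$. Conditioning on $W$ shows that, for $f\in\Ccal_K^+$,
\begin{equation}\label{eq:Laplace}
\E\big[e^{-\int f\,\ud\Lambda}\big]=\E\big[e^{-c_fW}\big],\qquad c_f=\sum_{j\ge0}m^{-j}\,\E\big[\nu(1-e^{-Z_jf})\big].
\end{equation}

\begin{theorem}[Dyszewski and Gantert]\label{thm:main}
Under Assumptions~\ref{as:BP} and~\ref{as:RW},
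\[
\scale_{a_n^{-1}}\shift_{-b_n}\Lambda_n\Rightarrow\Lambda\qquad\text{in }\Mcal_p.
\]
\end{theorem}

The set $(x,\infty]$ is relatively compact and $\Lambda(\{x\})=0$ a.s., so the limit law of the maximum follows.

\begin{corollary}\label{cor:main}
Under the same assumptions, for every $x\in\R$,
\[
\P[M_n\le b_n+a_nx]\to\E\big[\exp\{-a\upsilon We^{-x}\}\big].
\]
\end{corollary}

Our statement differs from the one printed in~\cite{DG} in two formulas, and both changes are necessary.

\begin{remark}
In~\cite{DG} the shift in~\eqref{eq:Lambda} is printed as $-\log(\upsilon W)$. The Laplace functional and the law of the maximum given there agree with~\eqref{eq:Laplace} and Corollary~\ref{cor:main}, and they correspond to the plus sign.
\end{remark}

\begin{remark}
In~\cite{DG} the minimum in~\eqref{eq:Psi} is always taken over $[0,1]$. Call the resulting centring $\tilde b_n$. If $J>0$ on $(0,1]$, we may take $\sigma=1$ and then $b_n=\tilde b_n$. Otherwise $\tilde b_n$ can be wrong. For example, if $r\in[1/2,2/3)$ and $\E[X^3]<-3/2$, then $J(1)=1/2+\E[X^3]/3<0$. Testing with $s=1$ gives $R(\tilde b_n-nK'(1))\ge n(\log m+|J(1)|)$. Thus $\liminf\tilde b_n/d_n>1$, and centring at $\tilde b_n$ leads to the null measure.

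No valid case is lost. The limit in Corollary~\ref{cor:main} is continuous and strictly increasing, so convergence to $\Lambda$ holds with $\tilde b_n$ if and only if $\tilde b_n=b_n+o(a_n)$, and then it is the same statement as Theorem~\ref{thm:main}.
\end{remark}

\section{Trimming lemmas}\label{sec:trimming}

From now on Assumptions~\ref{as:BP} and~\ref{as:RW} hold. We fix constants depending only on $r$. Let $\eta=(1-r)/20$ and $q=1+3\eta$. Choose $\varepsilon\in(0,1)$ close to $1$, and then $p$, so that
\begin{equation}\label{eq:constants}
2\varepsilon^r>1,\qquad 1<pr<\varepsilon^{r-1}<1+\eta.
\end{equation}
Observe that $q<2$ and $1<q<1+10\eta<1/r<p$.

For each $n$ we construct the displacements in two stages. Let $B_v$ be copies of $X$ and let $Y_v$ have the law of $X$ conditioned on $\{X\le\varepsilon d_n\}$, all independent of each other and of $\T$. Then the variables
\[
X_v=\begin{cases}B_v&\text{if }B_v>\varepsilon d_n,\\ Y_v&\text{otherwise}\end{cases}
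\]
are i.i.d.\ copies of $X$. We say that $v$ makes a \emph{big jump} if $B_v>\varepsilon d_n$. Put $I_n=(\varepsilon d_n,d_n/\varepsilon]$ and
\[
U(w)=\sum_{\emptyset<v\le w}Y_v,\qquad
\zeta_v=\begin{cases}(U(v^-)+B_v-b_n)/a_n&\text{if }B_v\in I_n,\\-\infty&\text{otherwise.}\end{cases}
\]
Thus $U$ is the truncated BRW and $\zeta_v$ is the rescaled landing point of a big jump at $v$. Their dependence on $n$ is suppressed.

We need the same objects along a single line. Let $S_k$ be a sum of $k$ independent copies of $Y_v$, independent of $X$. Let $\zeta_{n,k}=(S_k+X-b_n)/a_n$ if $X\in I_n$ and $\zeta_{n,k}=-\infty$ otherwise. Finally let
\[
K_n(t)=\log\E\big[e^{tS_1}\big],
\]
and let $s_n$ be a point at which the minimum defining $\Psi_n(\tau_n)$ is attained.

\begin{lemma}\label{lem:K}
Uniformly in $t\in[0,p/a_n]$ we have $K_n(t)=K(t)+o(1/n)$. In particular $K_n(t)\to0$ uniformly in this range.
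\end{lemma}

\begin{proposition}\label{prop:LD}
We have $s_n\sim1/a_n$, and the following hold.
\begin{enumerate}
\item[(i)] For all $0\le k\le n$ and $z\ge0$, $\;m^n\P[\zeta_{n,k}>-z]\le\const e^{qz}$.
\item[(ii)] For fixed $g\in\Ccal_K^+$ and $j\ge0$, with $k=n-j$,
\[
\E\Big|m^n\E[g(\zeta_{n,k})\mid S_k]-\nu(g)\,e^{s_nS_k-kK_n(s_n)}\Big|\to0.
\]
\end{enumerate}
\end{proposition}

Neither statement involves the tree. They are proved in the appendix and in Section~\ref{sec:LD}, respectively. We transfer them to the tree by the many-to-one formula. Consider a nonnegative function of $(U(v^-),\zeta_v)$ and of the subtree of $v$ with its displacements $Y_w$, $w>v$. The expectation of its sum over $|v|=n-j$ is $m^{n-j}$ times the expectation of the same function of $(S_{n-j-1},\zeta_{n,n-j-1})$ and of an independent copy of $(\T,U)$.

Until the end of Section~\ref{sec:lim} we fix $f\in\Ccal_K^+$ and $L>0$ such that $f=0$ on $[-\infty,-L]$. For $1\le|v|\le n$ let
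\[
F_v=\sum_{w\ge v,\,|w|=n}f\Big(\zeta_v+\frac{U(w)-U(v)}{a_n}\Big).
\]
The first trimming lemma says that every extremal particle comes from exactly one big jump.

\begin{lemma}\label{lem:onejump}
With probability tending to one,
\[
\sum_{|w|=n}f\Big(\frac{V(w)-b_n}{a_n}\Big)=\sum_{1\le|v|\le n}F_v.
\]
\end{lemma}

\begin{proof}
Consider three events: some $v$ with $1\le|v|\le n$ has $B_v>d_n/\varepsilon$; some $w\in\T_n$ has two big jumps on its ancestral line; some $w\in\T_n$ has $U(w)>b_n-La_n$. By the union bound, Markov's inequality, \eqref{eq:scales} and Lemma~\ref{lem:K}, their probabilities are at most
\begin{align*}
\const m^n\P[X>d_n/\varepsilon]&=m^{n(1-\varepsilon^{-r}+o(1))},\\
n^2m^n\P[X>\varepsilon d_n]^2&=m^{n(1-2\varepsilon^r+o(1))},\\
m^n\exp\{nK_n(p/a_n)-pb_n/a_n+pL\}&=m^{n(1-pr+o(1))}.
\end{align*}
All three tend to zero by~\eqref{eq:constants}. Suppose that none of the events occurs and let $w\in\T_n$. If there is no big jump on the line of $w$, then $V(w)=U(w)$ and $w$ contributes to neither side. Otherwise there is exactly one, at $v$ say, and $B_v\in I_n$. Then $V(w)=U(v^-)+B_v+U(w)-U(v)$, so $w$ contributes equally to both sides.
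\end{proof}

The second lemma allows us to move all descendants of a big jump to its landing point. Discarding points at $-\infty$, define
\[
\Theta_n=\sum_{1\le|v|\le n}Z_n(v)\,\delta_{\zeta_v}.
\]

\begin{lemma}\label{lem:collapse}
We have $\sum_{1\le|v|\le n}F_v-\int f\,\ud\Theta_n\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\omega$ be the modulus of continuity of $f$. With $w$ ranging over the particles of $\T_n$ such that $w\ge v$, put
\[
H_v=\max_w\frac{(U(w)-U(v))^+}{a_n},\qquad \Xi_v=1\wedge\sum_w\omega\Big(\frac{|U(w)-U(v)|}{a_n}\Big),
\]
both being zero if $Z_n(v)=0$. The quantities $F_v$ and $Z_n(v)f(\zeta_v)$ vanish unless $\zeta_v>-L-H_v$. Hence
\[
1\wedge|F_v-Z_n(v)f(\zeta_v)|\le\Xi_v\1_{\{\zeta_v>-L-H_v\}}.
\]
Let $(H_{n,j},\Xi_{n,j})$ have the law of $(H_v,\Xi_v)$ for a particle $v$ of generation $n-j$. The many-to-one formula and Proposition~\ref{prop:LD}(i) give
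\begin{equation}\label{eq:collapse}
\E\Big[1\wedge\Big|\sum_vF_v-\int f\,\ud\Theta_n\Big|\Big]\le\const\sum_{j=0}^{n-1}m^{-j}\,\E\big[e^{qH_{n,j}}\Xi_{n,j}\big].
\end{equation}
Bounding the maximum by a sum, we get $\E[e^{pH_{n,j}}]\le1+(me^{K_n(p/a_n)})^j$. Fix $\alpha\in(q/p,1)$. Since $\Xi_{n,j}\le1$, H\"older's inequality and Lemma~\ref{lem:K} show that, for large $n$ and all $j$,
\[
\E\big[e^{qH_{n,j}}\Xi_{n,j}\big]\le2m^{\alpha j}\,\E[\Xi_{n,j}]^{1-q/p}.
\]
For fixed $j$ we have $\E[\Xi_{n,j}]\le m^j\E[\omega(|S_j|/a_n)]\to0$, because $S_j$ converges in law and $a_n\to\infty$. As $\sum_jm^{(\alpha-1)j}<\infty$, the right side of~\eqref{eq:collapse} tends to zero by dominated convergence.
\end{proof}

\section{Decoupling via the additive martingale}\label{sec:dec}

Proposition~\ref{prop:LD}(ii) tells us to weight the particles by
\[
\Pi(u)=m^{-|u|}e^{s_nU(u)-|u|K_n(s_n)}.
\]
For fixed $n$, the sums $W_{n,k}=\sum_{|u|=k}\Pi(u)$, $k\ge0$, form the additive martingale of $U$, and $\E[W_{n,k}]=1$. Let $\mathcal F_k$ be generated by the first $k$ generations of $\T$ and their displacements $Y_u$. The following estimate for one generation handles all the dependence between particles.

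\begin{lemma}[Decoupling lemma]\label{lem:dec}
There is a summable sequence $\{\gamma_k\}$ such that the following holds for all large $n$ and all $k\ge0$. If, given $\mathcal F_k$ and $\T_{k+1}$, the variables $\xi_v$, $v\in\T_{k+1}$, are i.i.d.\ copies of a random variable $\xi\in L^q$, then
\[
\E\Big|\sum_{|v|=k+1}\Pi(v^-)\xi_v-m\E[\xi]\,W_{n,k}\Big|\le\gamma_k\|\xi\|_q.
\]
\end{lemma}

\begin{proof}
Fix $\vartheta\in(0,1)$ with $\vartheta^{2q}>m^{1-q}$. For large $n$ we have $qs_n\le p/a_n$, so by Lemma~\ref{lem:K}, for all $k$,
\begin{equation}\label{eq:qmoment}
\E\sum_{|u|=k}\Pi(u)^q=\big(m^{1-q}e^{K_n(qs_n)-qK_n(s_n)}\big)^k\le\vartheta^{2qk}.
\end{equation}
Write the sum of $\xi_v$ over the children $v$ of $u\in\T_k$ as $A'_u+A''_u$, where $A''_u=0$ if $u$ has at most $\vartheta^{-k}$ children and $A'_u=0$ otherwise. Given $\mathcal F_k$, the pairs $(A'_u,A''_u)$ are i.i.d.\ copies of a pair $(A',A'')$ with $\E[A'+A'']=m\E[\xi]$ and
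\[
\|A'\|_q\le\vartheta^{-k}\|\xi\|_q,\qquad \|A''\|_1\le\E\big[Z_1\1_{\{Z_1>\vartheta^{-k}\}}\big]\|\xi\|_q.
\]
The difference to be estimated equals
\[
\sum_{|u|=k}\Pi(u)(A'_u-\E[A'])+\sum_{|u|=k}\Pi(u)(A''_u-\E[A'']).
\]
By~\eqref{eq:vBE}, applied given $\mathcal F_k$, and by~\eqref{eq:qmoment}, the first sum has $L^q$ norm at most $4\vartheta^{2k}\|A'\|_q$. The second has $L^1$ norm at most $2\|A''\|_1$. So we can take
\[
\gamma_k=4\vartheta^k+2\E\big[Z_1\1_{\{Z_1>\vartheta^{-k}\}}\big],
\]
which is summable because $\E[Z_1\log^+Z_1]<\infty$.
\end{proof}

\begin{lemma}\label{lem:W}
For every fixed $j\geq 0$, $W_{n,n-j}\to W$ in $L^1$.
\end{lemma}

\begin{proof}
Take $\xi_v=m^{-1}e^{s_nY_v-K_n(s_n)}$ in Lemma~\ref{lem:dec}. By Lemma~\ref{lem:K}, $\|\xi\|_q\to1/m<1$. So $\|W_{n,i+1}-W_{n,i}\|_1\le\gamma_i$ for large $n$ and all $i$. For fixed $k$ it follows that
\[
\|W_{n,n-j}-W\|_1\le\sum_{i\ge k}\gamma_i+\|W_{n,k}-m^{-k}Z_k\|_1+\|m^{-k}Z_k-W\|_1.
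\]
The middle term is at most $\E|e^{s_nS_k-kK_n(s_n)}-1|$. This tends to zero by Scheff\'e's lemma, since the exponential has mean one and tends to one in probability. Now let $k\to\infty$ and use~\eqref{eq:KS}.
\end{proof}

\section{Convergence of the point processes}\label{sec:lim}

Let $\mathcal G$ be generated by $\T$ and all the $Y_v$. Given $\mathcal G$, each $\zeta_v$ is a function of $B_v$ alone, so the $\zeta_v$ are conditionally independent. Put $g_l=1-e^{-lf}\in\Ccal_K^+$ for $l\ge0$, and
\[
\pi_v=\E\big[g_{Z_n(v)}(\zeta_v)\mid\mathcal G\big],\qquad\Sigma_n=\sum_{1\le|v|\le n}\pi_v.
\]

\begin{proposition}\label{prop:intensity}
With $c_f$ as in~\eqref{eq:Laplace}, $\Sigma_n\to c_fW$ in $L^1$.
\end{proposition}

\begin{proof}
Let $\Sigma_{n,j}=\sum_{|v|=n-j}\pi_v$ for $0\le j<n$. Since $g_l\le\1_{(-L,\infty]}$, we have $\nu(g_l)\le ae^L$ and, by Proposition~\ref{prop:LD}(i), $\E[\Sigma_{n,j}]\le\const m^{-j}$. It is therefore enough to prove that, for fixed $j$,
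\begin{equation}\label{eq:fixedj}
\Sigma_{n,j}\to m^{-j}\E[\nu(g_{Z_j})]\,W\qquad\text{in }L^1.
\end{equation}
Put $k=n-j-1$ and $\xi_v=\nu(g_{Z_n(v)})$ for $|v|=k+1$. By the many-to-one formula,
\begin{multline*}
\E\Big|\Sigma_{n,j}-m^{-j-1}\sum_{|v|=k+1}\Pi(v^-)\xi_v\Big|\\
\le m^{-j}\sum_{l\ge0}\P[Z_j=l]\;\E\Big|m^n\E[g_l(\zeta_{n,k})\mid S_k]-\nu(g_l)e^{s_nS_k-kK_n(s_n)}\Big|.
\end{multline*}
Each expectation on the right tends to zero by Proposition~\ref{prop:LD}(ii), and they are bounded uniformly in $l$ and $n$ by Proposition~\ref{prop:LD}(i). So the right side tends to zero. Given $\mathcal F_k$ and $\T_{k+1}$, the $\xi_v$ are i.i.d.\ copies of the bounded variable $\nu(g_{Z_j})$. Since $\gamma_k\to0$, Lemmas~\ref{lem:dec} and~\ref{lem:W} yield
\[
\sum_{|v|=k+1}\Pi(v^-)\xi_v\to m\,\E[\nu(g_{Z_j})]\,W\qquad\text{in }L^1,
\]
and~\eqref{eq:fixedj} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
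By conditional independence,
\[
\E\big[e^{-\int f\,\ud\Theta_n}\mid\mathcal G\big]=\prod_{1\le|v|\le n}(1-\pi_v).
\]
As $0\le\pi_v\le\P[X\in I_n]$, this product differs from $e^{-\Sigma_n}$ by at most $\sum_v\pi_v^2\le\P[X\in I_n]\,\Sigma_n$. Since $\P[X\in I_n]\to0$, Proposition~\ref{prop:intensity} gives
\[
\E\big[e^{-\int f\,\ud\Theta_n}\big]\to\E\big[e^{-c_fW}\big].
\]
By Lemmas~\ref{lem:onejump} and~\ref{lem:collapse} the same holds with $\scale_{a_n^{-1}}\shift_{-b_n}\Lambda_n$ in place of $\Theta_n$. In view of~\eqref{eq:Laplace}, this is the assertion.
\end{proof}

\section{Large deviations for stretched exponential tails}\label{sec:LD}

We now prove Proposition~\ref{prop:LD}. The definition of $b_n$ enters through the next lemma, in which $y_n=b_n-nK'(s_n)$ should be thought of as the typical size of the big jump.

\begin{lemma}\label{lem:saddle}
We have $y_n\sim d_n$, $s_n=R'(y_n)\sim1/a_n$ and
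\begin{equation}\label{eq:balance}
R(y_n)+n\big(s_nK'(s_n)-K(s_n)\big)=n\log m.
\end{equation}
\end{lemma}

\begin{proof}
Identity~\eqref{eq:balance} restates $\Psi_n(\tau_n)=R(d_n)$, and $y_n=d_n+O(n)\sim d_n$. Hence $nJ(s_n)=R(d_n)-R(y_n)=o(n)$, which forces $s_n\to0$ because $J>0$ on $(0,\sigma]$. The function minimised by $s_n$ has derivative
\[
nK''(s)\big(s-R'(b_n-nK'(s))\big),
\]
which is negative at $s=0$. So $s_n$ is an interior point of $[0,\sigma]$ and the derivative vanishes there. As $K''(s_n)\to1$, we obtain $s_n=R'(y_n)\sim R'(d_n)$.
\end{proof}

For the rest of this section write $s=s_n$, $y=y_n$ and
\[
\bar S_k=S_k-nK'(s),\qquad D_k=e^{sS_k-nK(s)},\qquad\rho(t)=\min\{s|t|,\,t^2/n\}.
\]
The point is that the single function $\rho$ controls both the error in replacing the tail of $X$ by an exponential and the fluctuations of the tilted walk. We start with the former. Let $G_n(x)=\P[X>x,\,X\in I_n]$.

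\begin{lemma}\label{lem:tail}
For all $t\in\R$,
\begin{equation}\label{eq:Gupper}
G_n(y-t)\le\const e^{-R(y)+st+\eta\rho(t)}.
\end{equation}
For each fixed $A>0$, uniformly in $|t|\le A(\sqrt n+a_n)$,
\begin{equation}\label{eq:Gasym}
G_n(y-t)=(a+o(1))\,e^{-R(y)+st}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar I_n$ be the closure of $I_n$. By the uniform convergence theorem for regularly varying functions, $R'(cd_n)/s\to c^{r-1}$ uniformly in $c\in[\varepsilon,1/\varepsilon]$. By~\eqref{eq:constants} this gives $|R'-s|\le\eta s$ on $\bar I_n$. Next, $\beta_n=\sup_{\bar I_n}|R''|$ is $O(n^{1-2/r+\delta})$ for every $\delta>0$, so $(n+a_n^2)\beta_n\to0$. Since $s=R'(y)$, for $y-t\in\bar I_n$ we obtain
\begin{equation}\label{eq:taylor}
|R(y-t)-R(y)+st|\le\min\{\eta s|t|,\,\beta_nt^2\}\le\eta\rho(t).
\end{equation}
This proves~\eqref{eq:Gupper} for such $t$. If $y-t>d_n/\varepsilon$, the left side of~\eqref{eq:Gupper} is zero. For $t\ge y-\varepsilon d_n>0$ the left side is constant and the right side is increasing. So~\eqref{eq:Gupper} holds for all $t$.

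In the range of~\eqref{eq:Gasym} we have $y-t\sim d_n$ and $\beta_nt^2\to0$ uniformly. By~\eqref{eq:scales}, $G_n(y-t)=\P[X>y-t]-\P[X>d_n/\varepsilon]\sim ae^{-R(y-t)}$, and~\eqref{eq:taylor} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:chernoff}
For all $0\le k\le n$ and $u\ge0$,
\[
\E\big[D_k\,e^{4\eta\rho(\bar S_k)}\1_{\{\rho(\bar S_k)\ge u\}}\big]\le\const e^{-\eta u}.
\]
\end{lemma}

\begin{proof}
If $|\lambda|\le10\eta s$, then $s+\lambda\in[0,p/a_n]$. On this interval $K\ge0$ and $K''\le2$. Lemma~\ref{lem:K} therefore gives
\begin{align*}
\E\big[D_ke^{\lambda\bar S_k}\big]&=\exp\{kK_n(s+\lambda)-nK(s)-n\lambda K'(s)\}\\
&\le2\exp\big\{n\big(K(s+\lambda)-K(s)-\lambda K'(s)\big)\big\}\le2e^{n\lambda^2}.
\end{align*}
For $t\ge0$ take $\lambda=\pm10\eta\min\{s,t/n\}$. Then $|\lambda|t=10\eta\rho(t)$, and $n\lambda^2\le|\lambda|t/2$ because $10\eta\le1/2$. By Markov's inequality,
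\[
\E\big[D_k\1_{\{|\bar S_k|\ge t\}}\big]\le4e^{-5\eta\rho(t)}.
\]
Since $\rho$ is an increasing bijection of $[0,\infty)$, this says that $\E[D_k\1_{\{\rho(\bar S_k)\ge u\}}]\le4e^{-5\eta u}$ for all $u\ge0$. The claim follows by summing over the events $\{u+i\le\rho(\bar S_k)<u+i+1\}$, $i\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LD}]
Lemma~\ref{lem:saddle} gives $sa_n\to1$. By the definition of $y$ and by~\eqref{eq:balance},
\begin{equation}\label{eq:identity}
\P[\zeta_{n,k}>x\mid S_k]=G_n\big(y-(\bar S_k-a_nx)\big),\qquad m^ne^{-R(y)+s\bar S_k}=D_k.
\end{equation}
Note also that $\rho(t+t')\le\max\{\rho(2t),\rho(2t')\}\le4\rho(t)+2s|t'|$ and that $(1+2\eta)sa_n\le q$. Thus~\eqref{eq:Gupper} yields, for all $x\in\R$,
\begin{equation}\label{eq:domination}
m^n\P[\zeta_{n,k}>x\mid S_k]\le\const e^{q|x|}D_k\,e^{4\eta\rho(\bar S_k)}.
\end{equation}
Taking expectations and using Lemma~\ref{lem:chernoff} with $u=0$ proves (i).

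For (ii), fix $x\in\R$ and $u>0$. On $\{\rho(\bar S_k)<u\}$ we have $|\bar S_k|\le u/s+\sqrt{un}$. By~\eqref{eq:Gasym} and~\eqref{eq:identity}, uniformly on this event,
\[
m^n\P[\zeta_{n,k}>x\mid S_k]=(ae^{-x}+o(1))D_k.
\]
On its complement we use~\eqref{eq:domination} and Lemma~\ref{lem:chernoff}. Since $\E[D_k]\le\const$, we get
\[
\limsup_{n\to\infty}\E\big|m^n\P[\zeta_{n,k}>x\mid S_k]-ae^{-x}D_k\big|\le\const e^{q|x|}e^{-\eta u},
\]
and $u$ is arbitrary. For $k=n-j$, Lemma~\ref{lem:K} gives $nK(s)-kK_n(s)\to0$, so $D_k$ may be replaced by $e^{sS_k-kK_n(s)}$. This proves the convergence in (ii) for $g=\1_{(x,\infty]}$, and hence for finite linear combinations of such functions.

Finally let $g\in\Ccal_K^+$ vanish on $(-\infty,-L]$, with $L>0$. For every $\delta>0$ there is such a combination $\tilde g$ with $|g-\tilde g|\le\delta\1_{(-L,\infty]}$. By (i), replacing $\tilde g$ with $g$ changes the expectation in (ii) by at most $\const e^{qL}\delta$. Letting $\delta\to0$ completes the proof.
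\end{proof}

\appendix

\section{The truncated cumulant generating function}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
All bounds below are uniform in $t\in[0,p/a_n]$. By~\eqref{eq:karamata}, $R(x)/x$ is decreasing on some half-line $[x_1,\infty)$, and
\[
\frac p{a_n}\cdot\frac{\varepsilon d_n}{R(\varepsilon d_n)}\to pr\varepsilon^{1-r}.
\]
The limit is less than one by~\eqref{eq:constants}. So there is $\theta<1$ such that $tx\le\theta R(x)$ for all $x\in[x_1,\varepsilon d_n]$. Consequently
\[
\E\big[|X|^\kappa e^{tX^+}\1_{\{X\le\varepsilon d_n\}}\big]\le e^{x_1}\E[|X|^\kappa]+\E\big[X^\kappa e^{\theta R(X)}\1_{\{X>x_1\}}\big].
\]
The right side is finite, because $\P[X>x_1,\,R(X)>u]\le\const e^{-u}$ and $\log x=o(R(x))$.

For $0\le i<\kappa$ we also have, since $a_n=o(d_n)$,
\[
t^i\,\E\big[|X|^i\1_{\{X>\varepsilon d_n\}}\big]\le t^i(\varepsilon d_n)^{i-\kappa}\E[|X|^\kappa]=O(a_n^{-\kappa}).
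\]
We combine these two bounds with $|e^z-\sum_{i<\kappa}z^i/i!|\le|z|^\kappa e^{z^+}$ and get
\[
\E\big[e^{tX}\1_{\{X\le\varepsilon d_n\}}\big]=\sum_{i<\kappa}\frac{t^i}{i!}\E[X^i]+O(a_n^{-\kappa})=e^{K(t)}+O(a_n^{-\kappa}),
\]
where the last step is the definition of the cumulants. Dividing by $\P[X\le\varepsilon d_n]=1+O(a_n^{-\kappa})$ and taking logarithms gives $K_n(t)=K(t)+O(a_n^{-\kappa})$. Finally $\kappa>1/(1-r)$, so $a_n^\kappa$ is regularly varying with index $\kappa(1-r)/r>1$, and $a_n^{-\kappa}=o(1/n)$.
\end{proof}

\end{document}
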